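\documentclass[a4paper,12pt]{article}

\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand\le\leqslant
\renewcommand\ge\geqslant

\begin{document}

\title{Reconfiguring Nowhere-zero Flows\\ with Two Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a finite abelian group $A$. A graph is \emph{$A$-flow-connected} if each of its nowhere-zero $A$-flows can be turned into each other one by changing the values on one cycle at a time, without ever creating the value $0$. Cranston, Li, Su, Wang, and Xu proved that all $4$-edge-connected graphs have this property when $|A|\ge 5{,}251{,}339$.

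We give a short proof of their theorem, which needs only $|A|\ge 273$. The proof treats all groups at once and contracts no subgraphs. The only outside result that it uses is the tree-packing theorem of Nash-Williams and Tutte.
\end{abstract}

\section{Introduction}

Let $A$ be a finite abelian group, and let $G$ be a graph with a fixed orientation; loops and parallel edges are allowed. An \emph{$A$-flow}, or simply a \emph{flow}, is a map $f:E(G)\to A$ such that at each vertex the values on the incoming edges and the values on the outgoing edges have the same sum. A flow \emph{avoids} a set $S\subseteq A$ if none of its values lies in $S$, and it is \emph{nowhere-zero} if it avoids $\{0\}$. In this paper \textbf{flows may take the value $0$ unless we say otherwise}.

The study of nowhere-zero flows goes back to Tutte~\cite{tutte54}, and at first it concerned their existence. For example, Jaeger~\cite{jaeger} used two edge-disjoint spanning trees to build a nowhere-zero $(\Z_2\times\Z_2)$-flow on each $4$-edge-connected graph.

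Esperet et al.~\cite{EHLMNS} asked when one can move between any two such flows by small steps. Two nowhere-zero flows are \emph{adjacent} if they agree outside some cycle, where a \emph{cycle} is a connected $2$-regular subgraph. They are \emph{equivalent}, written $f\sim g$, if they are joined by a sequence of nowhere-zero flows in which consecutive terms are adjacent. The graph $G$ is \emph{$A$-flow-connected} if every two of its nowhere-zero $A$-flows are equivalent. Esperet et al.\ proved that all $2$-edge-connected graphs are $A$-flow-connected once $|A|$ exceeds a constant, roughly $1.15\times10^{694}$. Under a stronger connectivity hypothesis, Cranston, Li, Su, Wang, and Xu obtained a much smaller constant.

\begin{thmA}[{\cite[Theorem~6.1]{CLSWX}}]\label{CLSWX-thm}
Every $4$-edge-connected graph is $A$-flow-connected for every finite abelian group $A$ with $|A|\ge 5{,}251{,}339$.
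\end{thmA}

Their proof has two cases: either $A$ is a product of two large factors, or $A$ has a large cyclic factor. In each case they find a suitable subgraph by a density lemma, contract it, and lift a reconfiguration sequence from the smaller graph. The lifting relies on results about flows with forbidden values, due to Jaeger, Linial, Payan, and Tarsi~\cite{JLPT} and to Langhede and Thomassen~\cite{LT}. The cyclic case also passes through integer flows.

More recently, Goel~\cite{goel} proved that Eulerian graphs are $A$-flow-connected whenever $|A|\ge4$. The introduction of~\cite{goel} also quotes, from separate work, the bound $|A|\ge 3024$ for all bridgeless graphs, which implies Theorem~\ref{CLSWX-thm}. We know that result only from its statement there, so we cannot compare its proof with ours.

\subsection*{Our Contributions}

In Section~\ref{main-sec} we prove Theorem~\ref{CLSWX-thm} with $273$ in place of $5{,}251{,}339$, by a single argument for all groups.

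Two of our ingredients are borrowed. The first, from~\cite{EHLMNS,CLSWX}, is that a flow avoiding a subgroup or an interval can safely absorb flows with values in that set. In particular, our two sets $X$ and $Y$ play the role of the two complementary subgroups in~\cite[Section~6.3]{CLSWX}. The second is Jaeger's construction~\cite{jaeger} of an even subgraph that is prescribed outside a spanning tree.

The simplification comes from three changes. We take for $X$ and $Y$ sets of at most $9$ elements that exist in every large group, so the structure of $A$ plays no part. We replace the search for a subgraph to contract by a count of edges (Lemma~\ref{descent-lem}). And we join two flows by first joining them with zeros allowed, and then repairing each term of that sequence independently of the others (Lemma~\ref{zigzag-lem}).

\section{\texorpdfstring{$A$}{A}-Flow-connectedness of 4-Edge-connected Graphs}
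\label{main-sec}

We will choose two small sets $X,Y\subseteq A$, and then argue in two parts. First, every nowhere-zero flow is equivalent to one that avoids $X$ or avoids $Y$. Second, all flows of this special kind are equivalent. Together these give our main result.

\begin{theorem}\label{main-thm}
Every $4$-edge-connected graph is $A$-flow-connected for every finite abelian group $A$ with $|A|\ge 273$.
\end{theorem}

For the rest of the paper, fix such a graph $G$ and such a group $A$. We identify trees and forests with their edge sets.

\subsection{Two Trees and Two Sets}

We begin with the tree-packing theorem and a standard consequence of it.

\begin{thmA}[Nash-Williams~\cite{NW}, Tutte~\cite{tutte61}]\label{packing-thm}
A graph has $k$ edge-disjoint spanning trees if and only if, for every partition of its vertex set into $p\ge2$ nonempty parts, at least $k(p-1)$ edges join distinct parts.
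\end{thmA}

\begin{cor}\label{trees-cor}
The graph $G$ has two edge-disjoint spanning trees, and they can be chosen to miss any one prescribed edge.
\end{cor}

\begin{proof}
In a partition of $V(G)$ into $p\ge2$ parts, at least $4$ edges leave each part. So at least $2p$ edges join distinct parts, and at least $2p-1$ of these remain after we delete one edge. Now apply Theorem~\ref{packing-thm} with $k=2$.
\end{proof}

The next lemma is our only use of the order of $A$.

\begin{lem}\label{elements-lem}
There exist $a_1,a_2,b_1,b_2\in A$ such that
\begin{equation}\label{indep}
\alpha_1a_1+\alpha_2a_2+\beta_1b_1+\beta_2b_2\ne0
\end{equation}
whenever $\alpha_1,\alpha_2,\beta_1,\beta_2\in\{-2,-1,0,1,2\}$ and at least one of them is odd.
\end{lem}

\begin{proof}
Up to an overall sign, there are $(5^4-3^4)/2=272$ such coefficient vectors. Each has an entry $\pm1$, so it violates~\eqref{indep} for exactly $|A|^3$ choices of $(a_1,a_2,b_1,b_2)$. Since $272|A|^3<|A|^4$, some choice works for all of them.
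\end{proof}

Fix these four elements, and let
\[
X:=\{0,\pm a_1\}+\{0,\pm a_2\}\qquad\text{and}\qquad Y:=\{0,\pm b_1\}+\{0,\pm b_2\}.
\]
Both sets contain $0$ and are closed under negation. By~\eqref{indep}, we have $X\cap Y=\{0\}$. The setting is symmetric, so \textbf{each lemma below also holds with $X$ and $Y$ exchanged}.

\subsection{Shifts}

Let $H$ be a subgraph of $G$. A \emph{unit flow on $H$} is an integer flow on $G$ formed by choosing edge-disjoint cycles in $H$, possibly none, and sending one unit around each of them in either direction. So its values lie in $\{-1,0,1\}$, and it is $0$ outside $H$. A subgraph is \emph{even} if all its degrees are even. Each even subgraph of $H$ decomposes into cycles, so its edge set is the support of a unit flow on $H$.

\begin{definition}
An \emph{$X$-shift on $H$} is an $A$-flow $u_1a_1+u_2a_2$, where $u_1$ and $u_2$ are unit flows on $H$. A \emph{$Y$-shift on $H$} is defined likewise, with $b_1,b_2$ in place of $a_1,a_2$.
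\end{definition}

Our next two lemmas say that an $X$-shift is safe to add where a flow has no value in $X$, and that a well-chosen $X$-shift moves values out of $Y$.

\begin{lem}[Safe Shifts]\label{safe-lem}
Let $f$ be a nowhere-zero flow with $f(e)\notin X$ for all $e\in E(H)$. If $h$ is an $X$-shift on $H$, then $f+h$ is nowhere-zero and $f\sim f+h$.
\end{lem}

\begin{proof}
Write $h=u_1a_1+u_2a_2$. Starting from $f$, send $a_1$ around the cycles of $u_1$, one at a time, and then send $a_2$ around the cycles of $u_2$. Each edge lies in at most one cycle of each $u_i$. So at all times the value on each edge $e\in E(H)$ lies in $f(e)+X$, and this set does not contain $0$, because $f(e)\notin X=-X$. The values outside $H$ never change.
\end{proof}

\begin{lem}[Two Forests]\label{forest-lem}
Let $F_1$ and $F_2$ be maximal forests of $H$. For every flow $f$ on $G$, there is an $X$-shift $h$ on $H$ such that
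\[
f(e)+h(e)\notin Y\qquad\text{for all } e\in E(H)\setminus(F_1\cap F_2).
\]
\end{lem}

\begin{proof}
Call a pair $\eps=(\eps_1,\eps_2)\in\{-1,0,1\}^2$ \emph{bad} for an edge $e$ if $f(e)+\eps_1a_1+\eps_2a_2\in Y$. If $\eps$ and $\eps'$ are both bad for $e$, then
\[
(\eps_1-\eps_1')a_1+(\eps_2-\eps_2')a_2\in Y-Y,
\]
so~\eqref{indep} forces $\eps\equiv\eps'\pmod2$. Thus, we can pick $p(e)=(p_1(e),p_2(e))\in\{0,1\}^2$ such that every bad pair for $e$ is congruent to $p(e)$ modulo $2$.

Fix $i\in\{1,2\}$. For each $e\in E(H)\setminus F_i$ with $p_i(e)=0$, take the unique cycle in $F_i\cup\{e\}$. The symmetric difference of these cycles is an even subgraph of $H$, so it is the support of a unit flow $u_i$ on $H$. An edge $e\in E(H)\setminus F_i$ lies in this support exactly when $p_i(e)=0$; that is, $u_i(e)\not\equiv p_i(e)\pmod 2$.

Hence, if $e\in E(H)$ lies outside $F_1$ or outside $F_2$, then $(u_1(e),u_2(e))$ is not bad for $e$. So we take $h:=u_1a_1+u_2a_2$.
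\end{proof}

\subsection{Alternating between the Two Sets}

Call a flow \emph{good} if it avoids $X$ or avoids $Y$. Every good flow is nowhere-zero.

\begin{lem}[Descent]\label{descent-lem}
Every nowhere-zero flow is equivalent to a good flow.
\end{lem}

\begin{proof}
Let $f$ be a nowhere-zero flow, let $B:=\{e\in E(G): f(e)\in X\}$, and suppose that $B\ne\emptyset$. We find a flow equivalent to $f$ in which fewer than $|B|$ edges have their value in $Y$. This suffices: by repeating the step, exchanging $X$ and $Y$ each time, we drive the count down to $0$.

By Corollary~\ref{trees-cor}, there are edge-disjoint spanning trees $T_1$ and $T_2$ of $G$ that both miss some edge of $B$. Let $H:=G-B$, and extend each $T_i\setminus B$ to a maximal forest $F_i$ of $H$. Since $|F_i|\le|T_i|$, this adds at most $|T_i\cap B|$ edges. The trees are edge-disjoint, so each edge of $F_1\cap F_2$ was added to at least one of the two forests. Thus,
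\[
|F_1\cap F_2|\le|T_1\cap B|+|T_2\cap B|<|B|.
\]

Let $h$ be the $X$-shift on $H$ given by Lemma~\ref{forest-lem}. By Lemma~\ref{safe-lem}, we have $f\sim f+h$. Each edge of $B$ keeps its value, which lies in $X\setminus\{0\}$, and so not in $Y$. Hence, $f+h$ can take a value in $Y$ only on $F_1\cap F_2$, as desired.
\end{proof}

\begin{lem}[Zigzag]\label{zigzag-lem}
Every two good flows are equivalent.
\end{lem}

\begin{proof}
Let $f$ and $g$ be good; by symmetry, assume that $f$ avoids $X$. Let $T_1$ and $T_2$ be edge-disjoint spanning trees of $G$.

We first join $f$ to $g$ with zeros allowed. For each edge $e\notin T_1$ in turn, change the flow along the cycle in $T_1\cup\{e\}$ so that $e$ gets the value $g(e)$. The final flow agrees with $g$ outside $T_1$. So it equals $g$, since a flow supported on a tree is identically $0$. This gives flows $f_0,\ldots,f_s$, with $f_0=f$ and $f_s=g$, such that consecutive terms are equal or differ only on a cycle. By repeating the last term if needed, we assume that either $s$ is even and $g$ avoids $X$, or $s$ is odd and $g$ avoids $Y$.

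Now we repair each term, using Lemma~\ref{forest-lem} with $H=G$ and the forests $T_1$ and $T_2$. Since $T_1\cap T_2=\emptyset$, we get
\begin{itemize}
\item for each even $i$, a $Y$-shift $h_i$ on $G$ such that $f_i+h_i$ avoids $X$; and
\item for each odd $i$, an $X$-shift $h_i$ on $G$ such that $f_i+h_i$ avoids $Y$.
\end{itemize}
We can take $h_0=h_s=0$. Whenever $0\le i<s$, we have
\[
f_i+h_i\;\sim\;f_i+h_i+h_{i+1}\;\sim\;f_{i+1}+h_i+h_{i+1}\;\sim\;f_{i+1}+h_{i+1}.
\]
Indeed, Lemma~\ref{safe-lem} gives the first and third equivalences, and it also shows that the two middle flows are nowhere-zero. These two flows differ by $f_{i+1}-f_i$, so they are equal or adjacent. Combining these equivalences over all $i$ gives $f\sim g$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Let $f$ and $g$ be nowhere-zero $A$-flows on $G$. By Lemma~\ref{descent-lem}, there are good flows $f'$ and $g'$ with $f\sim f'$ and $g\sim g'$. By Lemma~\ref{zigzag-lem}, we have $f'\sim g'$. Hence, $f\sim g$.
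\end{proof}

\begin{remark}
The proof applies to every abelian group with four elements satisfying~\eqref{indep}. Examples of order less than $273$ include $\Z_2^4$, with its standard basis, and $\Z_m$ for $81\le m\le272$, with the elements $1,3,9,27$.
\end{remark}

\end{document}
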